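\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\n}{\mathfrak n}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\new}{\text{-new}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\title{On the Conjecture of Deines on Shimura Degrees:\\ the Irreducible Case and Counterexamples}
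\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deines conjectured that the Shimura degree, the $D$-new modular degree and the $D$-new congruence number of a semistable elliptic curve $E$ over $\Q$ are equal. We show that the conjecture is false. It fails at each of the primes $3$, $5$ and $7$, and at $3$ it fails for infinitely many isogeny classes.

In the other direction, we prove that the three numbers have the same valuation at every prime $l$ for which $E[l]$ is irreducible. This includes $l=2$ and needs no local hypothesis. The conjecture therefore holds at all primes $l\ge 11$, and this bound is sharp. It holds in full when $E$ has no rational isogeny of prime degree.
\end{abstract}

\section{Introduction}

Agashe, Ribet and Stein \cite{ARS} proved that the modular degree of a semistable elliptic curve over $\Q$ equals its congruence number. This paper concerns the analogous question for parametrizations by Shimura curves.

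Let $E/\Q$ have square-free conductor $N=DM$, where the number of prime factors of $D$ is even. Up to isogeny, $E$ is a factor of the Jacobian $J^D(M)$ of the Shimura curve of discriminant $D$ and level $M$. It is also a factor of the $D$-new subvariety $J^1_D(N)$ of $J_0(N)$. The Hecke idempotent attached to $E$ has a denominator in $\End(J^D(M))$, in $\End(J^1_D(N))$, and in the $D$-new Hecke algebra. These are the \emph{Shimura degree} $\delta^D(M)$, the \emph{$D$-new modular degree} $\delta^1_D(N)$, and the \emph{$D$-new congruence number} $r^1_D(N)$. Deines \cite[Conjectures 5.1.7 and 5.1.8]{De} conjectured that
\begin{equation}\label{conj}
r^1_D(N)=\delta^1_D(N)=\delta^D(M).
\end{equation}

Both degrees divide $r^1_D(N)$, which equals the congruence number $r^D(M)$ formed with the Hecke algebra of $J^D(M)$ \cite[Theorem A]{Ha1}. Hamidi \cite[Theorem B]{Ha1} proved the first equality in \eqref{conj} at all odd primes $l$. He proved the second at odd $l$ when $E[l]$ is irreducible and is controllable, in the sense of Helm \cite{He}, at all primes dividing $D$ with at most one exception. The second equality also follows from the patching results of Manning \cite{Man} and of B\"ockle, Khare and Manning \cite{BKM1,BKM2} when $l\nmid 2N$ and $E[l]$ is irreducible and ramified at every prime dividing $M$ (see \cite[Theorem 1.1]{BKM2}). Our first result has no local hypotheses and covers the prime $2$, which these theorems exclude.

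\begin{thmA}
Let $l$ be any prime such that $E[l]$ is irreducible. Then
\[
\ord_l(\delta^D(M))=\ord_l(\delta^1_D(N))=\ord_l(r^1_D(N))=\ord_l(r^D(M)).
\]
\end{thmA}

Thus \eqref{conj} is true if $E$ has no rational isogeny of prime degree. By Mazur \cite[Theorem 4]{Ma2}, it is true for every $E$ at every prime $l\ge11$. Our main result shows that the irreducibility hypothesis cannot be removed, and that the bound $11$ cannot be lowered.

\begin{thmB}
The conjecture of Deines is false. For each $l\in\{3,5,7\}$ there are $E$ and $D$ such that
\[
\ord_l(\delta^D(M))<\ord_l(\delta^1_D(N))=\ord_l(r^1_D(N)).
\]
For $l=3$ this happens for infinitely many isogeny classes. One example is
\[
y^2-17xy+1210y=x^3,\qquad N=590590,\quad D=6490,\quad M=91.
\]
\end{thmB}

In particular, the Hecke algebra of a Shimura curve need not be saturated in the endomorphism ring of its Jacobian, even at an odd prime of good reduction. The proof of Theorem B does not rely on machine computation.

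The first equality in \eqref{conj} is unaffected by these examples, and we prove most of its $2$-part. Let $E_0\subset J_0(N)$ be the optimal curve isogenous to $E$.

\begin{thmC}
The ratio $r^1_D(N)/\delta^1_D(N)$ is $1$ or $2$. It is $1$ unless $E_0$ has a rational point of order $2$ and $E_0[2]\subset E_0(\Q_2)$.
\end{thmC}

We do not decide whether \eqref{conj} can fail at $2$ for a curve with a rational point of order $2$.

Sections 2 and 3 recall the background and compare $r^1_D(N)$ with $\delta^1_D(N)$. Section 4 proves Theorem A for odd $l$. Following Ribet and Takahashi \cite{RT}, we use a prime $q$ at which the level of $E[l]$ cannot be lowered. Following Helm \cite{He}, we recover Tate modules from their character groups at $q$. A single prime plays a similar role in Hamidi's recent work on component groups \cite{Ha2}. The additional step here is a form of Ihara's lemma for several primes at once. Section 5 treats $l=2$ by adding $2$ to the level, and completes the proofs of Theorems A and C.

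Section 6 gives a criterion for \eqref{conj} to fail. We bound the Shimura degree from above by lowering the level of $E[l]$ inside the kernel of an Eisenstein ideal, in the style of Mazur \cite{Ma1} and Yoo \cite{Yo1}. We bound the $D$-new degree from below by constructing a Hecke operator that kills the relevant oldforms, using the lattice method of Ribet \cite{Ri76} and a determinant of local relations. Section 7 exhibits curves that satisfy the criterion.

\section{Notation and Background}

Let $f$ be the newform attached to $E$, with Hecke eigenvalues $a_p$. Fix a prime $l$ and write $v=\ord_l$. Let $G$ be the absolute Galois group of $\Q$ and $\chi$ the $l$-adic cyclotomic character. For each prime $p$ choose a decomposition group $G_p$, with inertia group $I_p$ and Frobenius element $\phi_p$. Fix a generator of $\Z_l(1)$. For $p\ne l$ choose $\tau_p\in I_p$ mapping to this generator, and put $\nu_p=\tau_p-1$. For an elliptic curve $A$, let $c_p(A)$ be the valuation at $p$ of its minimal discriminant. A star denotes the $\Z_l$-dual.

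Put $N_1=N$ if $l$ is odd, and $N_1=\operatorname{lcm}(2,N)$ if $l=2$. The operators $T_s$ with $s\nmid lN$ generate an algebra acting on $S_2(\Gamma_0(N_1))$. Let $R$ be its completion at the maximal ideal $\m$ defined by $f$ modulo $l$. Then $R\otimes\Q=\prod_hK_h$ is a product of fields indexed by newforms $h$ of level dividing $N_1$. We call these the \emph{newforms of $R$}.

Let $\rho_h$ be the representation of determinant $\chi$ attached to $h$. If $p$ divides the level of $h$, then $\rho_h|_{G_p}$ is an extension of the unramified character $\phi_p\mapsto a_p(h)=\pm1$ by its twist by $\chi$, and the Atkin--Lehner involution $w_p$ acts on $h$ by $-a_p(h)$. For $p\ne l$, the operator $\nu_p$ is nonzero on $\rho_h$ exactly when $p$ divides the level of $h$.

We write $\alpha_p,\beta_p$ for the two degeneracy maps at a prime $p$ of the level. For square-free $S$, the \emph{$S$-new part} of a module is the common kernel of the maps $\alpha_{p*},\beta_{p*}$ with $p\mid S$.

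Let $\Delta$ and $m$ be coprime and square-free. Suppose first that $\Delta$ has an odd number of prime factors. Let $\B^\Delta(m)$ be the module of degree zero $\Z_l$-divisors on the class set of an Eichler order of level $m$ in the definite quaternion algebra of discriminant $\Delta$. It carries the pairing $(x,y)=\epsilon_x\delta_{xy}$, where $\epsilon_x\mid12$ is half the number of units of the order attached to $x$. Pull-back and push-forward are adjoint for this pairing. For $p\nmid\Delta m$, the class set of level $pm$ is the edge set of a bipartite graph on two copies of the class set of level $m$. This graph is connected by strong approximation, so
\begin{equation}\label{ihara}
(\alpha_{p*},\beta_{p*}):\B^\Delta(pm)\longrightarrow\B^\Delta(m)^2\quad\text{is surjective.}
\end{equation}

Suppose now that $\Delta$ has an even number of prime factors. Put $J=J^\Delta(m)$ and $H=T_lJ$, and let $p\mid\Delta m$. Let $\X_p(J)$ be the character group of the toric part of the reduction of $J$ at $p$, tensored with $\Z_l$. The torus defines a saturated submodule $H^t=\X_p(J)^*(1)$ of $H$. By the Weil pairing, its inclusion is dual to a surjection $\pi_p:H\to\X_p(J)$. For $p\ne l$, and with a suitable choice of sign, the Weil pairing and the monodromy pairing are related by
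\begin{equation}\label{mono}
\langle x,\nu_px'\rangle=(\pi_px,\pi_px');
\end{equation}
see \cite{SGA}. The following description is due to Deligne--Rapoport, \v Cerednik--Drinfeld, Ribet and Buzzard; see \cite[\S\S3--4]{Ri90}, \cite{Bu1} and \cite{He}.

\begin{thm}\label{red}
\begin{enumerate}
\item If $p\mid m$, then $\X_p(J)=\B^{\Delta p}(m/p)$.
\item If $p\mid\Delta$, then $\X_p(J)=\B^{\Delta/p}(pm)^{p\new}$. In this case $\ker\pi_p=H^t$, and $\phi_p$ acts on $\X_p(J)$ as $w_p$, up to sign.
\end{enumerate}
These identifications respect the pairings and the operators $T_s$ for $s\nmid\Delta m$. At primes $s\mid m$ other than $p$, they respect $w_s$, push-forward and pull-back.
\end{thm}

We also need the degree formula of Ribet and Takahashi \cite{RT,Ta}.

\begin{lem}\label{deg}
Let $\Delta m=N$. Let $A\subset J$ be the elliptic curve isogenous to $E$, and let $\pi:J\to A$ be the dual map. Let $g$ generate the $f$-eigenspace of $\X_p(J)$. Define $i,j\ge0$ by $(g,\X_p(J))=l^i\Z_l$ and $\pi^*\X_p(A)=l^j\Z_lg$. Then
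\[
i+j=v(c_p(A)),\qquad v(\delta^\Delta(m))=v((g,g))-i+j.
\]
Up to a unit, the restriction map $\X_p(J)\to\X_p(A)\cong\Z_l$ is $y\mapsto l^{-i}(g,y)$.
\end{lem}

\begin{proof}
The restriction map is surjective and is adjoint to $\pi^*$. The pairing on $\X_p(A)$ is multiplication by $c_p(A)$. This gives the first and last assertions. Since $\pi^*$ followed by restriction is multiplication by $\delta^\Delta(m)$, we also have $2j+v((g,g))=v(c_p(A))+v(\delta^\Delta(m))$.
\end{proof}

\section{Congruence Numbers and Degrees}

Let $e$ be the idempotent attached to $f$. It is a rational polynomial in the $T_s$ with $s\nmid lN$. Let $\T$ be the full Hecke algebra of $J_0(N)$, let $\T^1_D(N)$ be its $D$-new quotient, and let $\M\subset\T$ be the maximal ideal defined by $f$ modulo $l$.

\begin{Def}
For a $\Z_l$-lattice $L$ with Hecke action, $\den(L)$ is the least $k\ge0$ such that $l^keL\subset L$.
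\end{Def}

In this notation,
\begin{gather*}
v(r^1_D(N))=\den(\T^1_D(N)\otimes\Z_l),\\
v(\delta^1_D(N))=\den(T_lJ^1_D(N)),\qquad v(\delta^D(M))=\den(T_lJ^D(M)).
\end{gather*}
The number $\den(L)$ is unchanged by duality and by localization at $\m$ or $\M$. It cannot increase when $L$ is replaced by a torsion-free quotient of $L^n$.

Put $H=T_lJ_0(N)_\m$ and $T=T_lE_0$, and let $\pi:H\to T$ be the optimal quotient map. For $y\in T$, let $v(y)$ be the largest $k$ with $y\in l^kT$. We have $e=\pi^\vee\pi/\delta^1(N)$, and $\pi^\vee T$ is saturated in $H$. Hence
\begin{equation}\label{index}
v(\delta^1_D(N))=v(\delta^1(N))-\min\{v(\pi x):x\in H^{D\new}\}.
\end{equation}

We write $\Lie$ for the Lie algebra of a N\'eron model over $\Z_l$. The module $\Lie(J_0(N))_\M$ is free of rank one over $\T_\M$ (\cite{ARS}; see \cite[Proposition 2.2]{Ce}). The odd case of the next proposition is due to Hamidi \cite{Ha1}.

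\begin{prop}\label{easy}
Suppose that $l$ is odd, or that $l=2$ and $E$ is supersingular at $2$. Then $v(r^1_D(N))=v(\delta^1_D(N))$.
\end{prop}

\begin{proof}
Let $J'$ be the $D$-new quotient of $J_0(N)$. It is dual to $J^1_D(N)$, so $\delta^1_D(N)e$ is an endomorphism of $J'$. It suffices to find a nonzero free $\T^1_D(N)_\M$-module preserved by this endomorphism.

For odd $l$, the map $\Lie(J_0(N))\to\Lie(J')$ is surjective \cite[Corollary 1.1]{Ma2}, and we take $\Lie(J')_\M$. In the supersingular case $E[2]$ is irreducible under $G_2$. Then $J_0(N)[\M]$ has dimension two \cite{Bu2}, so $H_\M$ is free over $\T_\M$, and we take $T_2(J')_\M$.
\end{proof}

For the rest of this section, let $l=2$ and suppose that $E$ is not supersingular at $2$. Then $G_2$ acts unipotently on $E[2]$. Hence every newform $h$ of $R$ is ordinary at $2$, with $a_2(h)\equiv1$. Define
\[
H^\mu=\{x\in H:\sigma x=\chi(\sigma)x\text{ for all }\sigma\in I_2\},\qquad Z=H/H^\mu.
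\]
The Weil pairing identifies $Z$ with the dual of $H^\mu$. The $\m$-part of the formal group of $J_0(N)$ is of multiplicative type, with Tate module $H^\mu$. So there is a functorial isomorphism
\begin{equation}\label{lie}
\Lie(J_0(N))_\m\otimes W(\overline\F_2)\cong H^\mu(-1)\otimes W(\overline\F_2).
\end{equation}
The same definitions and statements apply at every level dividing $N_1$.

\begin{prop}\label{two}
We have $v(r^1_D(N))=\den(Z^{D\new})\le v(\delta^1_D(N))+1$. If $G_2$ acts nontrivially on $E_0[2]$, then $v(r^1_D(N))=v(\delta^1_D(N))$.
\end{prop}

\begin{proof}
The dual of $Z^{D\new}$ is the projection of $H^\mu$ to the $D$-new part of $H^\mu\otimes\Q$. The corresponding projection of $\Lie(J_0(N))_\M$ is isomorphic to $\T^1_D(N)_\M$. So \eqref{lie} gives the first equality.

An element $\sigma\in G_2$ acts on $H^\mu_\M$ by $\chi(\sigma)u(\sigma)^{-1}$. Here $u:G_2\to\T_\M^\times$ is unramified, and $u(\phi_2)$ is $U_2$ if $N$ is even and the unit root of $X^2-T_2X+2$ otherwise. Thus $\nu=\sigma-\chi(\sigma)u(\sigma)^{-1}$ induces a map $Z_\M^{D\new}\to H^{D\new}$.

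Let $2^n$ be the index of $\pi(Z^{D\new})$ in $T/T^\mu$, and let $2^k$ be the exact power of $2$ dividing $\nu$ in $\End(T)$. Then $\den(Z^{D\new})\le v(\delta^1(N))-n$, while \eqref{index} gives $v(\delta^1_D(N))\ge v(\delta^1(N))-n-k$. If $\sigma$ acts nontrivially on $E_0[2]$, then $k=0$. In any case we may take $\sigma\in I_2$ with $\chi(\sigma)=-1$. Then $\nu$ has trace $2$ on $T$, so $k\le1$.
\end{proof}

\section{Proof of Theorem A for Odd Primes}

In this section $l$ is any prime, possibly $2$, such that $E[l]$ is irreducible.

\subsection{Tate Modules and Character Groups}

\begin{lem}\label{pivot}
There is a prime $q\mid N$, odd if $l=2$, that divides the level of every newform of $R$ and is such that some $\sigma\in I_q$ acts on $E[l]$ as a non-scalar.
\end{lem}

\begin{proof}
Let $l$ be odd. If $E[l]$ were finite at every prime, then by \cite[Theorem 1.1]{Ri90} it would arise in weight two and level one, which is impossible. Take a prime $q$ at which it is not finite. If $q\ne l$, then $I_q$ acts through nontrivial unipotent matrices. If $q=l$, its two diagonal characters are distinct.

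For $l=2$, take an odd prime at which $E[2]$ is ramified. One exists because no cubic field is unramified outside $2$.
\end{proof}

Fix such a $q$. The image of $G$ on $E[l]$ is $\mathrm{GL}_2(\F_l)$, by \cite[Proposition 21]{Se} for odd $l$ and by the lemma for $l=2$. By Carayol \cite{Ca}, the $\rho_h$ come from a representation on $V=R^2$, and $R[G]\to\End_R(V)$ is surjective.

For $dm\mid N_1/q$, define
\[
\bigl(H(d,m),L(d,m)\bigr)=
\begin{cases}
\bigl(T_lJ^d(qm)_\m,\ \B^{dq}(m)_\m\bigr)&\text{if $d$ has an even number of prime factors,}\\
\bigl(T_lJ^{dq}(m)_\m,\ \B^{d}(qm)_\m\bigr)&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{morita}
\begin{enumerate}
\item There are isomorphisms $H(d,m)\cong V\otimes_RL(d,m)$, compatible with the degeneracy maps at the primes dividing $m$.
\item The pairing on $L(d,m)$ is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $H=H(d,m)$. As $H\otimes\Q$ is a sum of copies of the $\rho_h$, the action of $R[G]$ on $H$ factors through $\End_R(V)$. Hence $H=V\otimes_R\Hom_{R[G]}(V,H)$.

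Put $\nu=\sigma-\chi(\sigma)$, with $\sigma$ as in Lemma \ref{pivot}, taking $\sigma=\tau_q$ if $q\ne l$. On $V$, the matrix of $\nu$ has determinant zero and a unit entry. Its image is therefore a free direct summand of rank one. A choice of isomorphism $V/\ker\nu\cong R$ now identifies $\Hom_{R[G]}(V,H)$ with $H/\ker\nu$. All newforms of $R$ are new at $q$, so $\ker\nu=H^t=\ker\pi_q$. By Theorem \ref{red}, the image of $\pi_q$ is $L(d,m)$.

(2) Since $\m$ is not Eisenstein, $L(d,m)$ is the localization of the full divisor module $\widetilde\B$. The dual $\widetilde\B^*$ has basis $x/\epsilon_x$, which settles the case $l\ge5$.

For $l=2$ or $3$, put $k=\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$ respectively. Choose a prime $s\nmid lN$, inert in $k$, with $l\nmid a_s$. This is possible because the image of $G$ is $\mathrm{GL}_2(\F_l)$ and, when $l=2$, the quadratic subfield of $\Q(E[2])$ is ramified at $q$. The units attached to $x$, taken modulo $\pm1$, act on the $s+1$ neighbours of $x$ with stabilizers of order prime to $l$. Hence $T_s\widetilde\B^*\subset\widetilde\B$. As $T_s$ is a unit in $R$, the result follows.
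\end{proof}

From now on, tensor products with $V$ are taken over $R$. Let $p$ be a prime with $dpm\mid N_1/q$. Dualizing \eqref{ihara} gives an exact sequence
\begin{equation}\label{quot}
0\to L(d,m)^2\xrightarrow{(\alpha_p^*,\beta_p^*)}L(d,pm)\to\bigl(L(d,pm)^{p\new}\bigr)^*\to0.
\end{equation}
Theorem \ref{red}(2), applied to $H(dp,m)$ at $p$, gives an exact sequence
\begin{equation}\label{cd}
0\to\bigl(L(d,pm)^{p\new}\bigr)^*\to V\otimes L(dp,m)\xrightarrow{\ b\ }L(d,pm)^{p\new}\to0.
\end{equation}
Both sequences are compatible with push-forward at the primes dividing $m$. On the starred term, push-forward means the transpose of pull-back.

\subsection{Ihara's Lemma at Several Primes}

\begin{Def}
Let $S$ be square-free. An \emph{$S$-system} $F$ consists of modules $F(n)$ for $n\mid S$ and maps $\alpha_{p*},\beta_{p*}:F(n)\to F(n/p)$ for $p\mid n$, such that the maps at distinct primes commute. Let $K(F)$ be the associated total complex
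\[
F(S)\to\bigoplus_{p\mid S}F(S/p)^2\to\bigoplus_{pp'\mid S,\ p<p'}F(S/pp')^4\to\cdots,
\]
starting in degree zero. We call $F$ \emph{acyclic} if $K(F)$ has no cohomology in positive degrees.
\end{Def}

The functor $K$ is exact, and $H^0(K(F))=F(S)^{S\new}$. Let $0\to F'\to F\to F''\to0$ be exact, with $F'$ acyclic. Then $F(S)^{S\new}\to F''(S)^{S\new}$ is surjective, and $F''$ is acyclic if $F$ is.

\begin{prop}\label{acyclic}
If $dmS\mid N_1/q$, then the $S$-system $n\mapsto L(d,mn)$ is acyclic. If $dpmS\mid N_1/q$, then so are the $S$-systems obtained from the terms of \eqref{cd} on replacing $m$ by $mn$.
\end{prop}

\begin{proof}
For a fixed $S$, the first assertion for all $d$ and $m$ implies the second. Indeed, \eqref{quot} shows that the left term of \eqref{cd} is acyclic. The middle term is a sum of two acyclic systems, so the right term is acyclic as well.

We prove the first assertion by induction on the number of prime factors of $S$. The case $S=1$ is trivial. Let $S=pS'$. By \eqref{ihara}, the complex of the $S$-system $n\mapsto L(d,mn)$ is quasi-isomorphic to that of the $S'$-system $n\mapsto L(d,pmn)^{p\new}$. The latter is acyclic by the second assertion for $S'$.
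\end{proof}

It follows that $b$ induces surjections
\begin{equation}\label{surj}
V\otimes L(dp,mS)^{S\new}\longrightarrow L(d,pmS)^{pS\new}.
\end{equation}

\begin{cor}\label{key}
$v(\delta^1_D(N))\le v(\delta^D(M))$.
\end{cor}

\begin{proof}
Put $d=D/\gcd(D,q)$ and $m=M/\gcd(M,q)$. Apply \eqref{surj} once for each prime dividing $d$. This shows that $L(1,dm)^{d\new}$ is a quotient of a sum of copies of $L(d,m)$. It remains to note that
\[
T_lJ^D(M)_\m=V\otimes L(d,m),\qquad T_lJ^1_D(N)_\m=V\otimes L(1,dm)^{d\new}.\qedhere
\]
\end{proof}

Since $\delta^D(M)$ divides $r^D(M)=r^1_D(N)$, we obtain
\begin{equation}\label{chain}
v(\delta^1_D(N))\le v(\delta^D(M))\le v(r^1_D(N)).
\end{equation}
Together with Proposition \ref{easy}, this proves Theorem A when $l$ is odd, and when $l=2$ and $E$ is supersingular at $2$.

\section{The Case $l=2$}

We keep the notation of Section 4, with $l=2$, and suppose that $E$ is not supersingular at $2$. For an odd prime $p$, let $\n_p\subset R$ be the ideal generated by the entries of $\nu_p$ on $V$. For odd square-free $S$, put $\n_S=\prod_{p\mid S}\n_p$. The ideal $\n_p$ vanishes on exactly those newforms whose level is prime to $p$.

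\begin{prop}\label{lower}
If $S$ is odd and $dmS\mid N_1/q$, then $L(d,mS)^{S\new}=\n_SL(d,mS)$.
\end{prop}

\begin{proof}
Let $y_2\in V$ lift the chosen generator of $V/\ker\nu_q$, and put $y_1=\nu_qy_2$. Then $y_1,y_2$ is a basis of $V$. Let $[\ ,\ ]$ be the alternating form with $[y_2,y_1]=1$. For the Weil pairing, the adjoint of an element of $\End_R(V)$ is its adjugate, because this is true for elements of $G$. So each $y_i\otimes L(d,m)$ is isotropic, and \eqref{mono} at $q$ gives
\[
\langle y\otimes x,y'\otimes x'\rangle=([y,y']x,x')\quad\text{on every }H(d,m).
\]

Suppose first that $S=p$ is prime, and put $L=L(d,pm)$. The form $n(y,y')=[y,\nu_py']$ is symmetric and has determinant zero, and its values generate $\n_p$. Theorem \ref{red}(1) gives a surjection $a:V\otimes L\to L(dp,m)$. By \eqref{mono} at $p$,
\[
\bigl(a(y\otimes x),a(y'\otimes x')\bigr)=(n(y,y')x,x'),
\]
and the same formula holds for $b$. Consider the two maps $V\otimes V\otimes L\to L^{p\new}$ given by
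\[
y\otimes z\otimes x\mapsto b(y\otimes a(z\otimes x)),\qquad y\otimes z\otimes x\mapsto n(y,z)x.
\]
Their images are $L^{p\new}$ and its finite index sublattice $\n_pL$. They pull the pairing back to the same form, because $n(y,y')n(z,z')=n(y,z)n(y',z')$. The pairing on $L^{p\new}$ is nondegenerate, so both images are isometric to the quotient of $V\otimes V\otimes L$ by the radical of this form. They therefore have the same discriminant, and are equal.

For $S=pS'$, induction and \eqref{surj} give
\[
L(d,mS)^{S\new}=b\bigl(V\otimes\n_{S'}L(dp,mS')\bigr)=\n_{S'}L(d,mS)^{p\new}=\n_SL(d,mS).\qedhere
\]
\end{proof}

\begin{prop}\label{etale}
In the notation of Section 3, the map $H^{D\new}\to Z^{D\new}$ is surjective.
\end{prop}

\begin{proof}
Let $m$ be the odd part of $N/q$ and put $S=\gcd(D,m)$. For $i=1,2$, put $H_i=H(1,im)$ and $Z_i=H_i/H_i^\mu$. Thus $H=H_1$ if $N$ is odd, and $H=H_2$ otherwise. Put $L=L(2,m)$. The toric part $H_2^t$ at $2$ is isomorphic to $L$, by Theorem \ref{red}(1) and Lemma \ref{morita}(2). All of these modules extend to $S$-systems by removing divisors of $S$ from $m$, and the exact sequences below are sequences of $S$-systems.

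Push-forward at $2$ gives a surjection $H_2\to H_1^2$, by \eqref{ihara} and Lemma \ref{morita}. We claim that $H_2^\mu\to(H_1^\mu)^2$ is also surjective. By \eqref{lie}, it is enough to see that $(\omega,\omega')\mapsto\alpha_2^*\omega+\beta_2^*\omega'$ is injective on differentials in characteristic $2$. The curve $X_0(2qm)_{\F_2}$ has two components. On one of them $\alpha_2$ is an isomorphism and $\beta_2$ is inseparable, and on the other the roles are reversed. Restriction to the components therefore recovers $\omega$ and $\omega'$, which proves the claim.

The kernel of $H_2^\mu\to(H_1^\mu)^2$ contains the saturated submodule $H_2^t$, and equals it by comparison of ranks. The snake lemma and duality now give exact sequences
\begin{gather}
0\to H_2^t\to H_2^{2\new}\to Z_2^{2\new}\to0,\label{s1}\\
0\to Z_2^{2\new}\to Z_2\xrightarrow{\text{push}}Z_1^2\to0,\label{s2}\\
0\to Z_1^2\xrightarrow{\text{pull}}Z_2\xrightarrow{\pi_2}L\to0.\label{s3}
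\end{gather}

Let $C_i$ be the cokernel of $H_i^{S\new}\to Z_i^{S\new}$. By \eqref{s1} and Proposition \ref{acyclic}, the system $Z_2^{2\new}$ is acyclic. So \eqref{s2} shows that push-forward $C_2\to C_1^2$ is surjective. Next, $\n_SH_2\subset H_2^{S\new}$, and $\pi_2(\n_SH_2)=L^{S\new}$ by Proposition \ref{lower}. So \eqref{s3} shows that pull-back $C_1^2\to C_2$ is surjective.

The composite $C_1^2\to C_1^2$ is induced by the endomorphism $\left(\begin{smallmatrix}3&T_2\\T_2&3\end{smallmatrix}\right)$ of $Z_1^2$. Its eigenvalues $3\pm a_2(h)$ are nonunits, so it is topologically nilpotent. Hence $C_1=0$, and then $C_2=0$. This proves the proposition when $D$ is odd. When $D$ is even, the proposition follows from \eqref{s1} and the acyclicity of $H_2^t$.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
In the remaining case of Theorem A, Propositions \ref{two} and \ref{etale} give
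\[
v(r^1_D(N))=\den(Z^{D\new})\le\den(H^{D\new})=v(\delta^1_D(N)),
\]
and we conclude by \eqref{chain}. Theorem C follows from Propositions \ref{easy} and \ref{two} and from Theorem A for $l=2$.
\end{proof}

\section{A Criterion at Eisenstein Primes}

In this section $l\in\{3,5,7\}$, congruences are modulo $l$ unless stated otherwise, and the letter $q$ is reassigned.

\begin{thm}[Criterion]\label{crit}
Suppose that $E$ has a rational point $P$ of order $l$, and that its conductor $N=p_0p_1p_2qr_1r_2$ is a product of six distinct primes different from $l$. Assume the following.
\begin{enumerate}
\item[(i)] For $p\in\{p_0,p_1,p_2\}$ we have $p\not\equiv1$, $a_p=1$ and $v(c_p(E))=1$.
\item[(ii)] We have $q\equiv-1$ and $r_1\equiv r_2\equiv1$, and $v(c_s(E))=0$ for $s\in\{q,r_1,r_2\}$.
\item[(iii)] The classes of $p_1$ and $p_2$ form a basis of $(\Z/r_1r_2\Z)^\times\otimes\F_l$.
\end{enumerate}
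Then, for $D=p_0p_1p_2q$ and $M=r_1r_2$,
\[
v(\delta^D(M))\le v(\delta^1(N))-3\qquad\text{and}\qquad v(\delta^1_D(N))\ge v(\delta^1(N))-2.
\]
\end{thm}

We assume these hypotheses throughout the section. For $s\mid N$, the Tate parametrization gives a \emph{toric line} in $E[l]$, on which $\phi_s$ acts by $a_ss$. At each $p_i$, this line differs from $\langle P\rangle$ by (i). At $q$, $r_1$ and $r_2$, the module $E[l]$ is ramified, so the toric line is the only line fixed by inertia and equals $\langle P\rangle$. Hence $a_q=-1$ and $a_{r_1}=a_{r_2}=1$, and $\langle P\rangle$ is the only $G$-stable line in $E[l]$.

The curve $E'=E/\langle P\rangle$ has $v(c_{p_0}(E'))=0$. So $E'[l]$ is ramified at $p_0$, and its only $G$-stable line is $E[l]/\langle P\rangle\cong\mu_l$. Write $A\sim A'$ if $A$ and $A'$ are related by an isogeny of degree prime to $l$. Then every curve $A$ isogenous to $E$ satisfies $A\sim E$ or $A\sim E'$.

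\subsection{The Kernel of the Eisenstein Ideal}

For $p_2\mid m\mid N$, let $W_m\subset J_0(m)[l]$ be the subgroup killed by $T_s-s-1$ for all primes $s\nmid m$ and by $U_s-a_s$ for all primes $s\mid m$. Note that $E_0[l]\subset W_N$. Let $\Sigma_m$ be the Shimura subgroup of $J_0(m)$. We use four known results.
\begin{itemize}
\item Every subgroup of $J_0(m)$ isomorphic to $\mu_l$ lies in $\Sigma_m$, as $l$ is odd and prime to $m$ \cite[Theorem 1.1]{Va}.
\item For $s\mid m$, the operator $U_s$ acts on $\Sigma_m$ by $s$ \cite[Theorem 6]{LO}.
\item For a prime $s\nmid m$, the kernel of $(\alpha_s^*,\beta_s^*):J_0(m)^2\to J_0(ms)$ lies in $\Sigma_m^2$ \cite[Theorem 4.3]{Ri84}.
\item Let $p$ be prime and $pn>6$ square-free. In level $pn$, consider the ideal generated by $U_p-1$, the $U_s-s$ for $s\mid n$, and the $T_s-s-1$ for $s\nmid pn$. Up to a power of $2$, its index is the numerator of $\frac{p-1}{24}\prod_{s\mid n}(s^2-1)$ \cite[Theorems 1.3 and 1.4]{Yo2}.
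\end{itemize}
Put $\iota_s=\alpha_s^*-a_s\beta_s^*$ and $N_0=p_2qr_1r_2$.

\begin{lem}\label{kernel}
We have $E_0\sim E$. Moreover, there is a subgroup $W\subset J_0(N_0)$, isomorphic to $E[l]$, such that $E_0[l]=\iota_{p_0}\iota_{p_1}W$.
\end{lem}

\begin{proof}
Since $p_2\not\equiv1$, we have $W_m\cap\Sigma_m=0$, so $W_m$ contains no copy of $\mu_l$. In particular $E_0\sim E$.

The Eichler--Shimura relation gives $(\sigma-1)(\sigma-\chi(\sigma))=0$ on $W_m$ for all $\sigma\in G$. As in \cite[II.14]{Ma1}, the constituents of $W_m$ are $\Z/l$ and $\mu_l$, and $\Z/l$ occurs at most once. The latter holds because $J_0(m)(\overline\F_l)[l]\otimes\overline\F_l$ embeds in the space of differentials, where the $q$-expansion principle applies. If $W_m\ne0$, its dimension is at least two, since the rational Tate module has rank two over the Hecke algebra. We then have an exact sequence
\[
0\to\Z/l\to W_m\to\mu_l^t\to0,\qquad t\ge1.
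\]
The quotient is semisimple because each $\sigma$ with $\chi(\sigma)\not\equiv1$ acts on it by $\chi(\sigma)$, and such elements generate $G$.

This extension determines a $t$-dimensional subspace $\mathcal C_m\subset H^1(G,\F_l(-1))$; we put $\mathcal C_m=0$ if $W_m=0$. The nonzero elements of $\mathcal C_m$ are the classes of those extensions of $\mu_l$ by $\Z/l$ that embed in $W_m$. Each such extension has a unique image in $W_m$, since two embeddings that agree on $\Z/l$ differ by a map from $\mu_l$.

Let $s\mid N/m$. We have $(s+1)(1-a_s)\equiv0$, so $\alpha_{s*}\iota_s$ and $\beta_{s*}\iota_s$ kill $W_m$. The operator $U_s+w_s$ factors through one of these push-forwards, and $w_s\iota_s=-a_s\iota_s$. Hence $\iota_s$ maps $W_m$ into $W_{ms}$. It is injective there because $W_m\cap\Sigma_m=0$. Thus $\mathcal C_m\subset\mathcal C_{ms}$. By the uniqueness of images, it remains to prove that $\mathcal C_N\subset\mathcal C_{N_0}$.

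Classes in $\mathcal C_m$ are trivial on $G_l$ by the connected--\'etale sequence, and are unramified outside $m$. They are also unramified at each $p=p_i$ dividing $m$. Indeed, $\nu_pW_m$ lies both in $\Z/l$ and in the toric part, where $\phi_p$ acts as $pU_p$, and $p\not\equiv1$. So $\mathcal C_N$ is contained in the group $\mathcal E$ of classes that are trivial on $G_l$ and unramified outside $qr_1r_2$. We show that $\mathcal E\subset\mathcal C_{N_0}$, noting that $a_s\equiv s$ for $s\mid qr_1r_2$.

If $l=5$ or $7$, then $\dim\mathcal E\le3$, because $\Q(\mu_l)$ has class number one. For $s=q,r_1,r_2$, Yoo's theorem gives a nonzero class in $\mathcal C_{p_2s}$. It is ramified exactly at $s$, so these three classes span $\mathcal E$.

If $l=3$, then $\F_3(-1)\cong\mu_3$. By Kummer theory, $\mathcal E$ is the group of products of powers of $q,r_1,r_2$ that are $\pm1$ modulo $9$, taken modulo cubes. It is spanned by its nonzero elements of minimal support. Such a support $n$ is either one prime that is $\pm1$ modulo $9$ or a product of two primes that are not, and the elements supported on $n$ form a line. In both cases $9\mid\prod_{s\mid n}(s^2-1)$. By Yoo's theorem $\mathcal C_{p_2n}$ is nonzero, so it is this line.
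\end{proof}

\subsection{The Shimura Degree}

\begin{lem}\label{ij}
Use the notation of Lemma \ref{deg}.
\begin{enumerate}
\item If $p\mid\Delta$ and $p\not\equiv1$, then $j=0$.
\item If $p\mid m$ and $qr_1\mid m/p$, then $i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $j>0$, the surjection $T_lJ\to A[l]$ kills the toric part, so it factors through $\X_p(J)$. By Theorem \ref{red}(2), $\phi_p$ then acts on $A[l]$ as a scalar $\pm1$. This contradicts $\det\phi_p=p\not\equiv1$.

(2) The level of the Eichler order defining $\X_p(J)$ is divisible by $q$. For $l=3$ this excludes units of order $3$, so in all cases the weights $\epsilon_x$ are prime to $l$. Write $g=\sum g_xx$, and choose $x$ with $l\nmid g_x$. Since $w_{r_1}g=-g$, the number $(g,x-w_{r_1}x)=2\epsilon_xg_x$ is a unit.
\end{proof}

\begin{prop}\label{upper}
$v(\delta^D(M))\le v(\delta^1(N))-3$.
\end{prop}

\begin{proof}
Let $g$ and $g'$ generate the $f$-eigenspaces of
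\[
\B=\B^{p_1}(N/p_1)=\X_{p_1}(J_0(N))\qquad\text{and}\qquad\B'=\B^{p_0p_1p_2}(qr_1r_2).
\]
Put $\eta=v((g,g))$ and $\eta'=v((g',g'))$. We first prove that
\begin{equation}\label{old}
(g,\B^{p_0\new})\subset l\Z_l.
\end{equation}

Take $W$ as in Lemma \ref{kernel}, and let $W'\subset W$ be the line on which $\phi_{p_1}$ acts by $p_1$. Modulo $p_1$, the map $\iota_{p_1}$ sends $J_0(N_0)$ into the identity component of $J_0(N_0p_1)$. Its composite with the projection to the abelian quotient $J_0(N_0)^2$ is $(1-\mathrm{Ver},\mathrm{Ver}-1)$, where $\mathrm{Ver}$ is the Verschiebung \cite[\S3]{Ri90}. As $\mathrm{Ver}$ is the identity on $W'$, the line $\iota_{p_1}W'$ lies in the torus.

It follows that the elements of $\iota_{p_0}\iota_{p_1}W'\subset\Hom(\B,\mu_l)$ factor through $\alpha_{p_0*}-\beta_{p_0*}$, and so kill $\B^{p_0\new}$. But $\iota_{p_0}\iota_{p_1}W'$ is the toric line of $E_0[l]$ at $p_1$. Hence the restriction map $\B\to\X_{p_1}(E_0)$ vanishes modulo $l$ on $\B^{p_0\new}$, and \eqref{old} follows from Lemma \ref{deg}.

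Let $A$ be the optimal curve in $J^{p_0p_1}(N_0)$. The character group of this Jacobian at $p_0$ is $\B^{p_0\new}$. By \eqref{old} and Lemma \ref{deg}, we have $v(c_{p_0}(A))\ge1$, so $A\sim E$. We now apply Lemmas \ref{deg} and \ref{ij} four times:
\begin{align*}
v(\delta^1(N))&=\eta+1&&\text{for $J_0(N)$ at $p_1$},\\
v(\delta^{p_0p_1}(N_0))&=\eta-1&&\text{for $J^{p_0p_1}(N_0)$ at $p_0$},\\
v(\delta^{p_0p_1}(N_0))&=\eta'+1&&\text{for $J^{p_0p_1}(N_0)$ at $p_2$},\\
v(\delta^D(M))&\le\eta'&&\text{for $J^D(M)$ at $q$}.
\end{align*}
Combining these gives the proposition.
\end{proof}

\subsection{The $D$-new Modular Degree}

Let $\rho=(\rho_{ij}):G\to\mathrm{GL}_2(R\otimes\Q)$ be the product of the $\rho_h$. Choose a basis in which a fixed complex conjugation is $\operatorname{diag}(-1,1)$ and whose $f$-component is a basis of $T=T_lE_0$. The trace of $\rho$ takes values in $R$ and is $1+\chi$ modulo $\m$. Hence $\rho_{11}$ and $\rho_{22}$ take values in $R$ and reduce to $\chi$ and $1$. Let $B$ and $C$ be the finitely generated $R$-modules spanned by the values of $\rho_{12}$ and $\rho_{21}$. The identity $\rho_{12}(\sigma)\rho_{21}(\sigma')=\rho_{11}(\sigma\sigma')-\rho_{11}(\sigma)\rho_{11}(\sigma')$ shows that $BC\subset\m$.

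On the $f$-component, the second basis vector reduces to a generator of $\langle P\rangle$. So, on this component, the position of the toric lines gives
\begin{equation}\label{values}
B\subset l\Z_l,\qquad C\subset\Z_l,\qquad v(\rho_{12}(\tau_{p_i}))=1,\qquad v(\rho_{21}(\tau_s))=0\quad(s=q,r_1,r_2).
\end{equation}

Let $\mathcal O$ be the set of newforms $h$ of $R$ of level exactly $N/p_0$ such that $a_s(h)=a_s$ for all $s\mid N/p_0$.

\begin{lem}\label{op}
There is an element $t\in R$ whose $f$-component has valuation $2$, and which vanishes on $\mathcal O$ and on every newform whose level is not divisible by $p_1p_2r_1r_2$.
\end{lem}

\begin{proof}
If $\mathcal O$ is empty, take $t=\rho_{21}(\tau_{r_1})\rho_{21}(\tau_{r_2})\rho_{12}(\tau_{p_1})\rho_{12}(\tau_{p_2})$. Otherwise, let $R',B',C'$ be the images of $R,B,C$ in $\prod_{h\in\mathcal O}K_h$. Let $\sigma_1,\dots,\sigma_4$ be $\tau_{r_1},\phi_{r_1},\tau_{r_2},\phi_{r_2}$, and put $b_k=\rho_{12}(\sigma_k)$.

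\emph{Step 1: the $b_k$ generate $B'$.} By Nakayama's lemma, it suffices to show that an $R$-linear map $\xi:B'\to\F_l$ killing the $b_k$ is zero. Suppose it is not. The lattice $B'\oplus R'$ is $G$-stable. Its quotient $Y$ by $\ker\xi\oplus\m R'$ is the extension of $\Z/l$ by $\mu_l$ defined by the cocycle $\xi\circ\rho_{12}$. Let $\kappa\in\Q^\times\otimes\F_l$ be its Kummer class.

The forms in $\mathcal O$ have level prime to $lp_0$. So $Y$ is finite at $l$ and unramified outside $lN/p_0$, and $\kappa$ is supported on $N/p_0$. Next, $\phi_q$ acts on $\nu_qY$ by $-q$, because $a_q(h)=-1$. It also acts there by $q$, because $\nu_qY\subset\mu_l$. Hence $\nu_qY=0$, and $q$ does not occur in $\kappa$.

On $G_{r_i}$, the cocycle is a homomorphism that kills $\tau_{r_i}$ and $\phi_{r_i}$, so it vanishes. Thus $\kappa$ is a product of powers of $p_1$ and $p_2$ that is an $l$-th power modulo $r_1r_2$. By (iii), $\kappa$ is trivial. A coboundary that vanishes on complex conjugation is zero, so $\xi=0$, a contradiction.

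\emph{Step 2: in $R'$, the values of $\rho_{22}-1$ lie in $B'C'$.} Modulo $B'C'$, the entry $\rho_{22}$ is a character $\psi$ with pro-$l$ image. The forms in $\mathcal O$ are ordinary at $l$, being residually reducible. So $\tr\rho=1+\chi$ in $R'$ on each of the groups $I_l$, $G_{p_1}$ and $G_{p_2}$, and hence $(\psi-1)(\psi-\chi)=0$ on them. Each of these groups is generated by elements with $\chi\not\equiv1$, so $\psi$ is trivial on all three. As $q\not\equiv1$, the character $\psi$ factors through $(\Z/r_1r_2\Z)^\times$. It kills $p_1$ and $p_2$, so it is trivial by (iii).

\emph{Step 3: a determinant.} By Steps 1 and 2, there are $\gamma_{kn}\in C$ such that $\rho_{22}(\sigma_k)-1=\sum_{n=1}^4\gamma_{kn}b_n$ in $R'$. Let $i(k)$ be $1$ for $k\le2$ and $2$ otherwise. Define the polynomial
\[
F=\det\bigl(x_{i(k)}\delta_{kn}+y_{i(k)}\gamma_{kn}\bigr)_{k,n}=\sum_{0\le u,w\le2}F_{uw}\,x_1^{2-u}y_1^u\,x_2^{2-w}y_2^w.
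\]
Then $F_{00}=1$, and $F_{uw}$ lies in the product $C^{u+w}\subset R\otimes\Q$. Write
\[
\rho(\nu_{r_i})=\begin{pmatrix}-z_{i1}&-z_{i2}\\z_{i0}&z_{i1}\end{pmatrix},\qquad\Xi=\sum_{u,w}F_{uw}\,z_{1u}z_{2w}.
\]
Here $z_{i0}\in C$, $z_{i1}\in\m$ and $z_{i2}\in B$, so $\Xi\in C^2$. By \eqref{values}, the $f$-component of $\Xi$ is congruent to that of $z_{10}z_{20}$, and is a unit.

We claim that $\Xi$ vanishes on each $h\in\mathcal O$. On this component, $\rho(\nu_{r_i})$ is nonzero and nilpotent. So $(z_{i0},z_{i1},z_{i2})$ is proportional to $(x_i^2,x_iy_i,y_i^2)$, where $(x_i,y_i)$ spans its row space. Since $a_{r_i}(h)=1$, we have $\nu_{r_i}(\sigma-1)=0$ on $\rho_h$ for all $\sigma\in G_{r_i}$. The second column of this relation gives
\[
x_{i(k)}b_k+y_{i(k)}\sum_n\gamma_{kn}b_n=0\qquad(1\le k\le4).
\]
The $b_n$ do not all vanish on $h$, by Step 1 and the irreducibility of $\rho_h$. Hence $F(x_1,y_1,x_2,y_2)=0$, which proves the claim.

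Now take $t=\Xi\,\rho_{12}(\tau_{p_1})\rho_{12}(\tau_{p_2})\in B^2C^2\subset R$. Its $f$-component has valuation $2$ by \eqref{values}. For each $s\mid p_1p_2r_1r_2$, every term of $t$ has an entry of $\rho(\nu_s)$ as a factor. So $t$ vanishes on the newforms of level prime to $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The first inequality is Proposition \ref{upper}. For the second, consider the endomorphism
\[
\Psi=t\,\nu_q\prod_{s\mid N/p_0}(1-a_sw_s)
\]
of $H=T_lJ_0(N)_\m$. Let $h$ be a newform of $R$ of level less than $N$. If the level of $h$ is not $N/p_0$, or if $h\in\mathcal O$, then $t\nu_q$ kills the $h$-component of $H\otimes\Q$. Otherwise one of the factors $1-a_sw_s$ kills it. Hence $\Psi H\subset H^{N\new}\subset H^{D\new}$.

On $T$, the operator $\Psi$ acts as $2^5t\nu_q$. By Lemma \ref{op} and \eqref{values}, this is not divisible by $l^3$. The second inequality now follows from \eqref{index}.
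\end{proof}

\section{Proof of Theorem B}

By Theorem \ref{crit} and Proposition \ref{easy}, it suffices to find curves that satisfy the hypotheses of the criterion.

\subsection{Three Examples}

The following curves come from the Tate normal forms for which $(0,0)$ has order $l$. For $l=5$ and $l=7$, the usual parameters are $-207/2$ and $-27/32$.
\begin{center}\small
\begin{tabular}{cll}
\hline
$l$&Equation&Discriminant\\
\hline
3&$y^2-17xy+1210y=x^3$&$-2^3\,5^3\,11^6\cdot7^2\cdot13\cdot59$\\
5&$y^2+209xy+828y=x^3+414x^2$&$-2^5\,3^{10}\,23^5\cdot11\cdot31\cdot139$\\
7&$y^2-569xy+1409384448y=x^3+1376352x^2$&$-2^{35}\,3^{21}\,59^7\cdot13\cdot29\cdot827$\\
\hline
\end{tabular}
\end{center}
We label the bad primes as follows.
\begin{center}
\begin{tabular}{ccccccccc}
\hline
$l$&$p_0$&$p_1$&$p_2$&$q$&$r_1$&$r_2$&$D$&$M$\\
\hline
3&11&2&5&59&13&7&6490&91\\
5&3&2&23&139&11&31&19182&341\\
7&3&2&59&13&29&827&4602&23983\\
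\hline
\end{tabular}
\end{center}

Modulo each $p_i$, the equation becomes $y(y+ax)=x^3$ with $a\ne0$, so the reduction is split multiplicative. At the other bad primes the discriminant has valuation one, so the reduction is multiplicative. The one exception is the prime $7$ in the first row, where the reduction is multiplicative because $7$ does not divide the Weierstrass invariant $c_4=17\cdot33953$. Conditions (i) and (ii) can now be read from the tables.

In each row, $p_2$ is an $l$-th power modulo $r_1$, while $p_1=2$ is not. So (iii) holds provided that $p_2$ is not an $l$-th power modulo $r_2$. This follows from
\[
5^2\equiv4\pmod7,\qquad23^6\equiv8\pmod{31},\qquad59^{118}\equiv-20\pmod{827}.
\]

\subsection{An Infinite Family}

\begin{lem}\label{circle}
The equation $a^3=270p+91q$ has infinitely many solutions in which $a$ is an integer and $p,q>13$ are primes congruent to $2$ modulo $3$.
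\end{lem}

\begin{proof}
We use the circle method, as in the three primes theorem \cite[Chapter 3]{Vau}. Put
\[
S(\theta)=\sum_{p\le X,\ p\equiv2\ (3)}(\log p)\,e^{2\pi ip\theta},\qquad U(\theta)=\sum_{1\le a^3\le X}3a^2e^{2\pi ia^3\theta}.
\]
The integral $\int_0^1S(270\theta)S(91\theta)U(-\theta)\,d\theta$ is a weighted count of solutions. Take as major arcs the $\theta$ within $(\log X)^A/X$ of a fraction with denominator $k\le(\log X)^A$.

For $A$ large, Weyl's inequality in logarithmic form \cite[Chapter III]{Hua} and partial summation give $U(\theta)\ll X(\log X)^{-2}$ on the minor arcs. Since $\int_0^1|S|^2\ll X\log X$, the minor arcs contribute $O(X^2/\log X)$.

By the Siegel--Walfisz theorem, the major arcs contribute $(\mathfrak S+o(1))X^2/(2\cdot270\cdot91)$, where $\mathfrak S$ is the singular series. The Ramanujan sums that occur in $\mathfrak S$ are bounded, and the complete cubic sums are $O(k^{2/3})$. So the $k$-th term of $\mathfrak S$ is $O(k^{-1/3}\varphi(k)^{-1})$, and $\mathfrak S$ is an absolutely convergent product of local densities. The density at a prime $s$ is positive if there is a nonsingular solution in $\Z_s$ with $p$ and $q$ units, both congruent to $2$ modulo $3$ when $s=3$. Such a solution is $(a,p,q)=(1,-1/3,1)$ for $s\ne3$, and $(-1,-1,269/91)$ for $s=3$. Hence $\mathfrak S>0$.

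Finally, the solutions with $\min(p,q)\le13$ contribute only $O(X\log X)$.
\end{proof}

Take a solution as in Lemma \ref{circle}. Then $p\ne q$, since $361p$ is not a cube, and so $a$ is prime to $30p$. The curve
\[
y^2+axy+10py=x^3
\]
has the point $(0,0)$ of order $3$, and its discriminant is $(10p)^3\cdot91q$. As in the first example, it satisfies the hypotheses of Theorem \ref{crit}, with $l=3$ and $(p_0,p_1,p_2,r_1,r_2)=(p,2,5,13,7)$. The conductors $910pq$ are unbounded, so these curves lie in infinitely many isogeny classes. This completes the proof of Theorem B.\qed

\begin{thebibliography}{99}\small

\bibitem{ARS} A. Agashe, K. Ribet and W. Stein, \emph{The modular degree, congruence primes, and multiplicity one}, in Number Theory, Analysis and Geometry, Springer, 2012.

\bibitem{BKM1} G. B\"ockle, C. Khare and J. Manning, \emph{Wiles defect for Hecke algebras that are not complete intersections}, Compos. Math. 157 (2021).

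\bibitem{BKM2} G. B\"ockle, C. Khare and J. Manning, \emph{Wiles defect of Hecke algebras via local-global arguments}, arXiv:2108.09729.

\bibitem{Bu1} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. 87 (1997).

\bibitem{Bu2} K. Buzzard, \emph{A mod $\ell$ multiplicity one result}, appendix to K. Ribet and W. Stein, Lectures on Serre's conjectures, IAS/Park City Math. Ser. 9, 2001.

\bibitem{Ca} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).

\bibitem{Ce} K. \v Cesnavi\v cius, \emph{The Manin constant in the semistable case}, Compos. Math. 154 (2018).

\bibitem{De} A. Deines, \emph{Shimura degrees for elliptic curves over number fields}, Ph.D. thesis, University of Washington, 2014.

\bibitem{SGA} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, 1972.

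\bibitem{Ha1} M. M. Hamidi, \emph{On the comparison of the D-new modular degree and the Shimura degree of modular abelian varieties}, arXiv:2607.23244.

\bibitem{Ha2} M. M. Hamidi, \emph{Hecke saturations, component groups, and level lowering}, arXiv:2611.37931.

\bibitem{He} D. Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. 160 (2007).

\bibitem{Hua} L.-K. Hua, \emph{Additive Theory of Prime Numbers}, Amer. Math. Soc., 1965.

\bibitem{LO} S. Ling and J. Oesterl\'e, \emph{The Shimura subgroup of $J_0(N)$}, Ast\'erisque 196--197 (1991).

\bibitem{Man} J. Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, Algebra Number Theory 15 (2021).

\bibitem{Ma1} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Ma2} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).

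\bibitem{Ri76} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976).

\bibitem{Ri84} K. Ribet, \emph{Congruence relations between modular forms}, Proc. Internat. Congress Math. (Warsaw, 1983), 1984.

\bibitem{Ri90} K. Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem{RT} K. Ribet and S. Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA 94 (1997).

\bibitem{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem{Ta} S. Takahashi, \emph{Degrees of parametrizations of elliptic curves by Shimura curves}, J. Number Theory 90 (2001).

\bibitem{Va} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu 4 (2005).

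\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, second edition, Cambridge Univ. Press, 1997.

\bibitem{Yo1} H. Yoo, \emph{The index of an Eisenstein ideal and multiplicity one}, Math. Z. 282 (2016).

\bibitem{Yo2} H. Yoo, \emph{On Eisenstein ideals and the cuspidal group of $J_0(N)$}, Israel J. Math. 214 (2016).

\end{thebibliography}

\end{document}
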